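\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\def\e{\varepsilon}
\def\oo{\infty}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\title[A short proof of a Hsu-Robbins-Erd\H os type estimate]{A short proof
of Pruss's general Hsu-Robbins-Erd\H os type estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n$ be the $n$th partial sum of independent and identically
distributed random variables. Under two technical hypotheses on the
sequences $\tau_n$ and $a_n$, Pruss determined when
$\sum_{n=1}^\oo \tau_n P(|S_n|\ge \e a_n)$ converges for every $\e>0$.
We give a short, self-contained proof of both directions of his theorem,
which also weakens the first hypothesis and removes the second. The method
is to estimate the moment generating function of a truncated sum, with one
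high moment as the error term. Neither a central limit theorem estimate nor
the Hoffmann-J\o rgensen inequality is needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $X_1,X_2,\dotsc$ be independent and identically distributed random
variables, with partial sums $S_n=X_1+\dots+X_n$. By the theorem of Hsu and
Robbins~\cite{HR} and its converse due to Erd\H os~\cite{Erdos}, the series
$\sum_n P(|S_n|\ge\e n)$ converges for every $\e>0$ exactly when $E[X_1]=0$
and $E[X_1^2]<\oo$. Baum and Katz~\cite{BK} and Klesov~\cite{Klesov}, among
others, went on to study the more general statement
\begin{equation}\label{eq:conv}
  \sum_{n=1}^\oo \tau_n P(|S_n|\ge \e a_n)<\oo,\qquad\forall\e>0,
\end{equation}
with $a_n$ a power of $n$. Pruss~\cite[Theorem~1]{Pruss} characterized
\eqref{eq:conv} for a wide class of sequences. This class includes the pair
$\tau_n=n^{-1}$, $a_n=(n\log n)^{1/2}$, about which Sp\u ataru had asked.

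Our aim is to prove Pruss's theorem by a short elementary argument. The
argument needs fewer assumptions than his, so we state the result in that
stronger form. The original statement is Corollary~\ref{cor:Pruss} in
Section~\ref{sec:cor}.

Following \cite{Pruss}, we say that a non-negative sequence $\{\tau_n\}$
satisfies \emph{Condition~A} if
\[
  \sum_{n=1}^\oo\tau_n\min(1,nc_n)<\oo
  \quad\Longrightarrow\quad
  \sum_{n=1}^\oo n\tau_nc_n<\oo
\]
whenever $\{c_n\}$ is non-negative and non-increasing. We read $e^{-t/0}$ as
$0$ for $t>0$.

\begin{thm}\label{th:main}
Let $X_1,X_2,\dotsc$ be independent and identically distributed. Let
$\tau_n\ge0$, and let $0<a_1\le a_2\le\cdots$ with $a_n\to\oo$. Suppose that
for some finite constants $p\ge2$, $C>0$ and $N\ge2$,
\begin{equation}\label{eq:growth}
  a_n^p\sum_{k=n}^\oo\frac{k\tau_k}{a_k^p}\le C\sum_{k=1}^{n-1}k\tau_k,
  \qquad\forall n\ge N.
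\end{equation}
Consider the following conditions:
\begin{enumerate}
\item[\upn{(i)}] there are medians $\mu_n$ of $S_n$ such that
$\sum_{n\in M(\e)}\tau_n<\oo$ for all $\e>0$, where
$M(\e)=\{n:|\mu_n|>\e a_n\}$;
\item[\upn{(ii)}] $\sum_{n=1}^\oo n\tau_nP(|X_1|\ge\e a_n)<\oo$ for all
$\e>0$;
\item[\upn{(iii)}] $\sum_{n=1}^\oo\tau_ne^{-\e^2a_n^2/(nT_{\e,n})}<\oo$ for
all $\e>0$, where $T_{\e,n}=E[X_1^2\cdot1_{\{|X_1|<\e a_n\}}]$.
\end{enumerate}
Together, \upn{(i)}, \upn{(ii)} and \upn{(iii)} imply \eqref{eq:conv}. If
$\{\tau_n\}$ satisfies Condition~\upn{A}, then \eqref{eq:conv} implies all
three.
\end{thm}

The proof is in Section~\ref{sec:proofs}. It uses no probabilistic
inequalities beyond those of Markov, Jensen and Cauchy-Schwarz.

The proof in \cite{Pruss} first passes to symmetric variables by two
comparison inequalities \cite{MS,Pruss:comp}. It then applies Nagaev's
estimate in the central limit theorem~\cite{Nagaev}, which leaves a
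truncated third moment as the error. In general only a power $\theta$ of
that error is shown to be summable. Showing this takes a summation argument
of Klesov and an extra hypothesis, and exploiting it takes the
Hoffmann-J\o rgensen inequality~\cite{HJ}.

The simplification comes from using the moment of order $p=3\theta$ in
place of the $\theta$th power of the third moment. This error term is
summable by a single interchange of sums (Lemma~\ref{lem:sum}). It also
controls the moment generating function from above and from below, with no
symmetry assumption. One computation therefore gives both the sufficiency
of (i)--(iii) and the necessity of (iii) (Lemma~\ref{lem:tail}).

The individual techniques are classical. Lemma~\ref{lem:sum} is essentially
the Fubini argument of \cite[Lemma~3]{Pruss}. The upper bound in
Lemma~\ref{lem:tail} is an inequality of Fuk and Nagaev~\cite{FN}, proved by
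their method. The lower bound is a rough relative of Kolmogorov's converse
exponential inequality~\cite{Kolmogorov}, obtained by the Paley-Zygmund
argument. Hitczenko and Montgomery-Smith~\cite{HMS} similarly paired the
Markov and Paley-Zygmund inequalities, applied to moments, to get two-sided
tail bounds for symmetric sums. Lemma~\ref{lem:Levy} is the usual
symmetrized form of L\'evy's inequality (see \cite[\S V.5]{Feller}). All
three lemmas are proved in full below.

\begin{rmrk}
Condition~A is used only to deduce (ii). Thus, given \eqref{eq:growth} and
(ii), statement \eqref{eq:conv} is always equivalent to the conjunction of
(i) and (iii). Condition (iii) cannot be omitted, by an example of
Montgomery-Smith \cite[Example~1]{Pruss}. A similar exponential series
appears in the work of Einmahl and Li~\cite{EL} on the law of the iterated
logarithm.
\end{rmrk}

\section{Corollaries and applications}\label{sec:cor}

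We first recover the theorem of \cite{Pruss}.

\begin{cor}\label{cor:Pruss}
Theorem~\upn{\ref{th:main}} remains true if \eqref{eq:growth} is replaced by
the assumption that, for some finite $\theta\ge1$, $C>0$ and $N\ge2$,
\begin{equation}\label{eq:Pruss}
  \frac{a_n^{3\theta}}{n^{\theta-1}}\sum_{k=n}^\oo
  \frac{k^\theta\tau_k}{a_k^{3\theta}}\le C\sum_{k=1}^{n-1}k\tau_k,
  \qquad\forall n\ge N.
\end{equation}
\end{cor}

\begin{proof}
For $k\ge n$ we have $k\le k^\theta/n^{\theta-1}$. Hence \eqref{eq:Pruss}
implies \eqref{eq:growth} with $p=3\theta$.
\end{proof}

This is \cite[Theorem~1]{Pruss}, except that for $\theta>1$ that theorem
also requires
\[
  \liminf_{n\to\oo}\inf_{k\ge n}\frac{a_k^3}{ka_n^3}
  \sum_{j=1}^{n-1}j\tau_j>0.
\]
This requirement is therefore superfluous.

The next corollary covers the series of Baum and Katz as well as that of
Sp\u ataru.

\begin{cor}
Let $\{X_n\}$ and $\{a_n\}$ be as in the first two sentences of
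Theorem~\upn{\ref{th:main}}, and let $\tau_n=n^\beta$ with $\beta\ge-1$. If
$a_n/n^\alpha$ is eventually non-decreasing for some $\alpha>0$, then
\eqref{eq:conv} is equivalent to the conjunction of \upn{(i)}, \upn{(ii)}
and \upn{(iii)}.
\end{cor}

\begin{proof}
Choose $p\ge2$ with $\alpha p>\beta+2$. For large $n$ the left side of
\eqref{eq:growth} is at most
$n^{\alpha p}\sum_{k\ge n}k^{1+\beta-\alpha p}=O(n^{\beta+2})$, while the
sum on the right is asymptotic to $n^{\beta+2}/(\beta+2)$. So
\eqref{eq:growth} holds. If $\{c_n\}$ is non-negative and non-increasing,
then
\[
  \sum_{n/2<k\le n}\tau_k\min(1,kc_k)\ge\tfrac12\min(1,nc_n/2).
\]
Convergence of $\sum\tau_n\min(1,nc_n)$ thus forces $nc_n\to0$, and
Condition~A follows.
\end{proof}

\section{Proofs and auxiliary results}\label{sec:proofs}

\begin{lem}\label{lem:sum}
In the setting of Theorem~\upn{\ref{th:main}}, condition \upn{(ii)} implies
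that
\[
  \sum_{n=1}^\oo n\tau_nE\bigl[\min(1,|X_1/(\e a_n)|^p)\bigr]<\oo,
  \qquad\forall\e>0.
\]
\end{lem}

\begin{proof}
Let $\nu$ be the least integer $n\ge N$ with $|X_1|<\e a_n$. By
\eqref{eq:growth},
\[
  \sum_{n=1}^\oo n\tau_n\min(1,|X_1/(\e a_n)|^p)
  \le\sum_{n<\nu}n\tau_n+a_\nu^p\sum_{n\ge\nu}\frac{n\tau_n}{a_n^p}
  \le(1+C)\sum_{n<\nu}n\tau_n.
\]
If $n<\nu$, then $n<N$ or $|X_1|\ge\e a_n$. So the last sum has finite
expectation by (ii).
\end{proof}

\begin{lem}\label{lem:tail}
Let $p\ge2$, $n\ge1$ and $b>0$, and put
\begin{gather*}
  m=nE[X_1\cdot1_{\{|X_1|<b\}}],\qquad
  v=nb^{-2}E[X_1^2\cdot1_{\{|X_1|<b\}}],\\
  \ell=nE\bigl[\min(1,|X_1/b|^p)\bigr].
\end{gather*}
There is a constant $K\ge1$, depending only on $p$, such that
\begin{align}
  P(|S_n-m|\ge Kb)&\le K(e^{-1/v}+\ell),\label{eq:upper}\\
  e^{-1/v}&\le K\bigl(P(|S_n|\ge b/K)+\ell\bigr).\label{eq:lower}
\end{align}
\end{lem}

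\begin{proof}
Rescale so that $b=1$. Put $Y_k=X_k\cdot1_{\{|X_k|<1\}}$ and
$Z=Y_1+\dots+Y_n$, so that $E[Z]=m$. Since $P(S_n\ne Z)\le\ell$, it suffices
to prove both inequalities for $Z$ in place of $S_n$. They are trivial if
$v=0$ or $\ell\ge1$, so assume $v>0$ and $0<\ell<1$. Write $r=p+1$.

\smallskip
\emph{The moment generating function.} We claim that if $\lambda>0$ and
$\ell\le e^{-r\lambda}$, then
\begin{equation}\label{eq:mgf}
  E[e^{\lambda|Z-m|}]\le e^{\lambda^2v+2}
  \qquad\text{and}\qquad
  E[e^{\lambda|Z|}]\ge e^{\lambda^2v/4-1}.
\end{equation}
Indeed, with $R(u)=|u|^pe^{|u|}$, every real $u$ satisfies
\[
  e^u\le1+u+u^2+R(u)\qquad\text{and}\qquad\log\cosh u\ge u^2/4-R(u).
\]
(For $|u|\le1$ both hold without $R$. For $|u|>1$, use $1+u+u^2>0$ and
$R(u)\ge\max(e^u,u^2)$.) As $|Y_1|\le1$ and $\lambda\le e^\lambda$, we have
$nE[R(\pm\lambda Y_1)]\le\lambda^pe^\lambda\ell\le e^{r\lambda}\ell\le1$.
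Therefore
\[
  E[e^{\pm\lambda Z}]
  \le\Bigl(1+\frac{\pm\lambda m+\lambda^2v+1}{n}\Bigr)^{n}
  \le e^{\pm\lambda m+\lambda^2v+1}.
\]
Multiplying by $e^{\mp\lambda m}$ and adding over the two signs gives the
first half of \eqref{eq:mgf}. For the second half, Jensen's inequality gives
\[
\begin{split}
  E[e^{\lambda|Z|}]
  &\ge\max_\pm\bigl(E[e^{\pm\lambda Y_1}]\bigr)^n
  \ge\bigl(E[\cosh\lambda Y_1]\bigr)^n\\
  &\ge e^{nE[\log\cosh\lambda Y_1]}\ge e^{\lambda^2v/4-1}.
\end{split}
\]

\smallskip
\emph{The upper bound.} Take $\lambda=\min(1/v,\,r^{-1}\log(1/\ell))$. Then
\eqref{eq:mgf} applies and $\lambda^2v\le\lambda$. By Markov's inequality,
\[
  P(|Z-m|\ge r+1)\le e^{2-r\lambda}\le e^2(e^{-1/v}+\ell),
\]
which gives \eqref{eq:upper}.

\smallskip
\emph{The lower bound.} Put $x=1/(8r)$, and now let $\lambda$ be the
positive root of
\[
  \lambda^2v=4\lambda x+8.
\]
Then $\lambda v\ge4x$, so $\lambda=4x/v+8/(\lambda v)\le4x/v+2/x$. In other
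words, $2r\lambda\le1/v+32r^2$. Thus \eqref{eq:lower} will follow from
\begin{equation}\label{eq:goal}
  e^{-2r\lambda}\le\ell+4e^{34}P(|Z|\ge x).
\end{equation}
In proving this we may suppose that $\ell\le e^{-2r\lambda}$, so that
\eqref{eq:mgf} applies to both $\lambda$ and $2\lambda$. Let
$G=E[e^{\lambda|Z|}]$. Then $G\ge e^{\lambda x+1}\ge2e^{\lambda x}$ by
\eqref{eq:mgf}, and $G\ge e^{\lambda|m|}$ by Jensen's inequality. Hence
\[
  E[e^{\lambda|Z|}\cdot1_{\{|Z|\ge x\}}]\ge G-e^{\lambda x}\ge G/2,
\]
while
\[
  E[e^{2\lambda|Z|}]\le e^{2\lambda|m|}e^{4\lambda^2v+2}
  \le G^2e^{16\lambda x+34}\le G^2e^{2r\lambda+34}.
\]
The Cauchy-Schwarz inequality now yields
$\frac14\le e^{2r\lambda+34}P(|Z|\ge x)$, and \eqref{eq:goal} follows.
\end{proof}

\begin{lem}\label{lem:Levy}
If $b>0$ and $P(|X_1|\le b)\ge\frac12$, then
\[
  \min\bigl(1,nP(|X_1|\ge3b)\bigr)\le16P(|S_n|\ge b).
\]
\end{lem}

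\begin{proof}
Let $\{X_k'\}$ be an independent copy of $\{X_k\}$. Put $D_k=X_k-X_k'$ and
$D=D_1+\dots+D_n$, and note that
$q=P(|D_1|\ge2b)\ge\frac12P(|X_1|\ge3b)$. For $k\le n$, let $A_k$ be the
event that $k$ is the first index with $|D_k|\ge2b$. On $A_k$, at least one
of $|D|$ and $|D-2D_k|$ is at least $2b$. Changing the sign of $D_k$
preserves $A_k$ and the joint law of $D_1,\dots,D_n$, and it turns $D$ into
$D-2D_k$. So $P(A_k)\le2P(A_k\cap\{|D|\ge2b\})$. Summing over $k$, we get
\[
  \tfrac12\min(1,nq)\le1-(1-q)^n\le2P(|D|\ge2b)\le4P(|S_n|\ge b).
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\upn{\ref{th:main}}]
Fix $\e>0$, and let $m_n$, $v_n$ and $\ell_n$ be the quantities in
Lemma~\ref{lem:tail} for $b=\e a_n$. The series in (iii) is then
$\sum\tau_ne^{-1/v_n}$. Whenever (ii) holds, Lemma~\ref{lem:sum} gives
$\sum\tau_n\ell_n<\oo$.

Assume (i), (ii) and (iii), and let $\delta_n=P(|S_n-m_n|\ge K\e a_n)$. By
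\eqref{eq:upper}, $\sum\tau_n\delta_n<\oo$. We claim that
\[
  P\bigl(|S_n|\ge(2K+1)\e a_n\bigr)\le2\delta_n,\qquad\forall n\notin M(\e).
\]
This is clear if $\delta_n\ge\frac12$. If $\delta_n<\frac12$, then the
median $\mu_n$ lies within $K\e a_n$ of $m_n$. So $|m_n|\le(K+1)\e a_n$, and
the probability on the left is at most $\delta_n$. The claim and (i) show
that $\sum\tau_nP(|S_n|\ge(2K+1)\e a_n)<\oo$. Since $K$ does not depend on
$\e$, this proves \eqref{eq:conv}.

Conversely, assume \eqref{eq:conv} and Condition~A. For any choice of
medians, $P(|S_n|\ge\e a_n)\ge\frac12$ when $n\in M(\e)$, which gives (i).
Since $a_n\to\oo$, Lemma~\ref{lem:Levy} applies with $b=\e a_n/3$ for all
large $n$, and so
\[
  \sum_{n=1}^\oo\tau_n\min\bigl(1,nP(|X_1|\ge\e a_n)\bigr)<\oo.
\]
Condition~A, with $c_n=P(|X_1|\ge\e a_n)$, turns this into (ii). Finally,
\eqref{eq:lower} gives
\[
  \sum_{n=1}^\oo\tau_ne^{-1/v_n}
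  \le K\sum_{n=1}^\oo\tau_nP(|S_n|\ge\e a_n/K)
  +K\sum_{n=1}^\oo\tau_n\ell_n<\oo,
\]
which is (iii).
\end{proof}

\end{document}
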